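\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb}

\title{Decoupling heavy quarks uniformly in their mass ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The renormalization group for several heavy quarks is put in a form which
is equally accurate for degenerate and for widely separated masses. The
complete $t,b,c$ correction to the weak neutral axial charge is derived to
next-to-next-to-leading order for arbitrary mass ratios. At this order a
power series in running couplings is not enough: it leaves a top--bottom
remainder $\frac{17}{27}(\alpha_s/\pi)^3$ at equal masses, which is
cancelled by a function of the mass ratio. The published next-to-leading
coefficients are found to mix two normalizations of the singlet current,
and are corrected. The leading logarithms of the first power correction in
a mass ratio are summed to all orders.
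\end{abstract}

\section{MASS RATIOS OF ANY SIZE}

Several heavy quarks can be removed from quantum chromodynamics (QCD) in two
familiar ways. Removing them one at a time sums the logarithms of their mass
ratios but discards the powers. Removing them together at fixed order keeps
the powers but leaves the logarithms unsummed. Both effects are present for
the physical quarks, where $\ln(m_t^2/m_b^2)\approx8$ and
$m_c/m_b\approx0.2$.

Crewther, Bass, Steffens and Thomas \cite{CBST,BCST3} assign a
renormalization group (RG) invariant coupling $a_i=\alpha_i/\pi$ to each of
the masses $m_1\geqslant\ldots\geqslant m_n$, and expand amplitudes in these
couplings with mass-independent coefficients. Their main application is the
axial-vector current \cite{CWZ,KM}. Let $\hat A_q$ be the scale-invariant
version of $A_q=\bar q\gamma_\mu\gamma_5q$. Decoupling leaves a single
coefficient $\mathcal P$ to be found,
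\begin{equation}
\sum_q g_q\hat A_q\ \to\ \sum_\ell g_\ell\hat A_\ell+\mathcal P\hat S\,,
\qquad \hat S=\sum_\ell\hat A_\ell\,,
\end{equation}
where $\ell$ runs over the light flavours. Twice the weak neutral current has
$g_q=1$ for $u,c,t$ and $g_q=-1$ for $d,s,b$. For that case $\mathcal P$ was
given in leading order (LO) and next-to-leading order (NLO) in
\cite{CBST,BCST3,BCST1}. We know of no later result which goes further.

Fixed-order calculations have gone further. Matching for a single heavy quark
is known at three loops \cite{CT,LRV,CCN}, and enters the $Z$ width at four
loops \cite{BCKR}. Grozin, H\"oschele, Hoff and Steinhauser \cite{GHHS}
treated three-loop matching with two masses, including that of quark currents.
The two-mass graphs needed below also occur in the polarized operator matrix
element of Ablinger et al.\ \cite{Abl}. We evaluate these graphs directly in
order to control their normalization, and claim no priority for them.

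Our purpose is to keep logarithms and powers together. To all orders,
$\mathcal P$ is a power series in $a_1,\ldots,a_n$ whose coefficients are
\emph{bounded} functions of the ratios $x_{ij}=m_j/m_i\leqslant1$. Through
next-to-NLO (NNLO) it is
\begin{equation}
\mathcal P=\mathcal P^{\rm seq}(a_1,\ldots,a_n)
+\sum_{i<j}a_j^3\bigl\{g_iK_>(x_{ij})+g_jK_<(x_{ij})\bigr\}+O(a^4)\,,
\label{main}
\end{equation}
where $\mathcal P^{\rm seq}$ is the series with constant coefficients produced
by sequential decoupling. From now on, $O(a^N)$ means a series which starts at
degree $N$ and has coefficients bounded for \emph{all} mass ratios. No large
logarithm is hidden in the remainder.

The explicit NNLO charges are Eqs.~(\ref{tb}) and (\ref{tbc}). Their NLO terms
differ from the published ones, for a reason given in Sec.~\ref{quarter}.
In Sec.~\ref{power} we go beyond NNLO for the terms of order $x_{ij}^2$.

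We use three colours and $\overline{\rm MS}$ couplings and masses. All
statements refer to perturbation series, order by order. Powers of light masses
or hadronic scales divided by $m_n$ are dropped.

\section{THREE-LOOP ANALYSIS}

\subsection{One Heavy Quark}

With $f$ flavours, $a=\alpha_s(\mu)/\pi$ and $S=\sum_qA_q$, the RG equations are
\begin{equation}
\frac{da}{d\ln\mu^2}=-a^2b(a)\,,\quad
\frac{d\ln m}{d\ln\mu^2}=-\delta(a)\,,\quad
\frac{dA_q}{d\ln\mu^2}=-a^2\gamma(a)S\,.
\end{equation}
Here $\delta=a+\ldots$, $b=\sum b_ka^k$ and $\gamma=\sum\gamma_ka^k$. In
Larin's normalization of the singlet current \cite{Larin}, the coefficients
are \cite{TVZ,CC}
\begin{gather}
b_0=\frac{33-2f}{12}\,,\quad b_1=\frac{153-19f}{24}\,,\quad
b_2=\frac1{128}\Bigl(2857-\frac{5033}9f+\frac{325}{27}f^2\Bigr),\nonumber\\
\gamma_0=\frac12\,,\quad\gamma_1=\frac{177-2f}{72}\,,\quad
\gamma_2=\frac{1067}{128}-\Bigl(\frac{91}{288}+\frac54\zeta_3\Bigr)f
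-\frac{13}{288}f^2 .
\label{rg}
\end{gather}
The invariant currents are defined by $S=U_f\hat S$ and
$A_q=\hat A_q+\varphi_f\hat S$, with
\begin{equation}
U_f=\exp\Bigl\{f\!\int_0^a\!dx\,\frac{\gamma(x)}{b(x)}\Bigr\}\,,\qquad
\varphi_f=\frac{U_f-1}{f}\,.
\end{equation}

Let one quark $h$ decouple at $\mu=m_h(\mu)$, leaving $f$ flavours. The
residual coupling is $a+\frac{11}{72}a^3+\ldots$, and all light masses acquire
a common factor $1+O(a^2)$ \cite{LRV,CKS}. Non-singlet light currents are
unchanged, so
\begin{gather}
A_h-A_\ell\to-A_\ell+DS\,,\qquad A_\ell\to A_\ell+ES\,,\nonumber\\
D=\tfrac14a^2+d_fa^3+\ldots\,,\qquad E=\kappa a^3+\ldots
\label{DE}
\end{gather}
When $\mu$ equals the pole mass, the known value of $D$ is \cite{CCN}
\begin{equation}
\frac{3C_F}{16}a^2+\frac{C_F}{64}a^3\Bigl\{C_A\Bigl(84\zeta_3-\frac{1649}{18}\Bigr)
-C_F\Bigl(72\zeta_3+\frac{51}2\Bigr)+\frac{187}9f+\frac{164}9\Bigr\}.
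\label{pole}
\end{equation}
These constants can also be recovered from the single logarithms in Eq.~(4.9)
of \cite{CC}. The change to the $\overline{\rm MS}$ mass adds $\frac43a^3$,
which gives
\begin{equation}
d_f=\frac{13}4\zeta_3-\frac{4079}{864}+\frac{187}{432}f\,.
\end{equation}
We obtain $\kappa$ in Sec.~\ref{two}. The invariant form of the first relation
in (\ref{DE}) is
\begin{equation}
\hat A_h-\hat A_\ell\to-\hat A_\ell+H_f\hat S\,,\qquad H_f=U_fD-\varphi_f\,.
\label{H}
\end{equation}

We shall need the graphs in which a quark triangle is joined to a light-quark
line by two gluons. At zero current momentum $q$, the triangle is proportional
to $\epsilon_{\mu\nu\rho\sigma}k^\sigma$, where $\pm k$ are the gluon momenta
and $k^2=-Q^2$. A massive triangle is regular at $q=0$, so its coefficient is
fixed by the anomalous Ward identity at first order in $q$. In units of the
anomaly it is $1-W(Q^2/m_h^2)$, where the pseudoscalar triangle supplies
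\begin{equation}
W(z)=\int_0^1\!\frac{2(1-s)\,ds}{1+s(1-s)z}=\int_0^1\!\frac{ds}{1+s(1-s)z}\,.
\end{equation}
For a massless quark, $W=0$. Longitudinal parts of the gluon propagators drop
out, and the light-quark line at zero momentum turns the loop integral into
$\gamma_\mu\gamma_5\int dQ^2/Q^2$. The contribution to $A_h-A_\ell$ is
therefore
\begin{equation}
\frac12\int\frac{dQ^2}{Q^2}\,W(Q^2/m_h^2)\,a_{\rm eff}^2(Q)\ S\,.
\label{kernel}
\end{equation}
The factor $\frac12$ is $\gamma_0$, and $a_{\rm eff}$ is the coupling dressed
with gluon self-energies. This kernel was used in \cite{CBST} for leading
logarithms. The argument just given shows that it is exact for these graphs.

A loop of a heavy quark $j$ adds $a^2\Pi(Q^2/m_j^2)$ to $a_{\rm eff}$, where
$a$ is the residual coupling and
\begin{equation}
\Pi(z)=\int_0^1\!ds\,s(1-s)\ln\{1+s(1-s)z\}\,.
\end{equation}
For $0<\mathrm{Re}\,u<1$, integrating first over $z$ gives
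\begin{align}
\int_0^\infty\!dz\,z^{u-1}W(z)
&=\frac{\pi}{\sin\pi u}\,\frac{\Gamma(1-u)^2}{\Gamma(2-2u)}\,,\label{MW}\\
\int_0^\infty\!dz\,z^{-u-1}\Pi(z)
&=\frac{\pi}{u\sin\pi u}\,\frac{\Gamma(2+u)^2}{\Gamma(4+2u)}\,.\label{MP}
\end{align}

\subsection{A Quarter or an Eighth?}\label{quarter}

The NLO formula of \cite{CBST,BCST3,BCST1} is based on the same $\gamma_1$ as
in (\ref{rg}), but on $D=\frac18a^2$ instead of $\frac14a^2$; see Eqs.~(28) and
(38) of \cite{BCST1}.

The value $\frac18$ is correct if $A_q$ receives only the \emph{non-singlet}
finite renormalization, as in \cite{BCKR}. Larin's singlet factor differs from
the non-singlet one by $\frac18fa^2$, so that current is
$A_q-\frac18a^2S+\ldots$ in our notation. Differentiating it shows that its
anomalous dimension has $\gamma_1-\frac14b_0$ in place of $\gamma_1$. The $a^2$
term of $H_f$ contains $-\gamma_1/2b_0$, so the two changes cancel when both
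are made. If only $D$ is changed, $H_f$ is wrong by $-\frac18a^2$.

This can be tested without any convention for $\gamma_5$. Take $f$ large with
$b_0a$ fixed, so that only chains of massless bubbles survive \cite{Ben}:
\begin{equation}
a_{\rm eff}=a/(1+b_0at)\,,\qquad t=\ln(Q^2/m_h^2)-\tfrac53\,.
\end{equation}
The invariant current is normalized at $\mu=\infty$. Its coefficient is
therefore an unsubtracted integral, which converges at large $Q$:
\begin{equation}
H_f\simeq-\frac12\int\!dt\,(1-W)\,a_{\rm eff}^2
=-\frac1{2b_0}\langle a_{\rm eff}\rangle\,.
\end{equation}
We have integrated by parts. The average has weight $-dW$ and is taken term by
term in $a$. Eq.~(\ref{MW}) gives $\langle z^u\rangle=\exp(2u+2u^2+\ldots)$.
Thus $\langle t\rangle=\frac13$, $\langle t^2\rangle=\frac{37}9$, and
\begin{equation}
H_f\simeq-\frac{a}{2b_0}+\frac16a^2-\frac{37}{18}b_0a^3+\ldots
\label{direct}
\end{equation}
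In the same limit $b\simeq b_0\simeq-f/6$, $U_f\simeq1$ and
$\gamma\simeq\frac12+\frac16b_0a-\frac{13}8b_0^2a^2$. Eq.~(\ref{H}) becomes
\begin{equation}
H_f\simeq-\frac{a}{2b_0}+\Bigl(\frac14-\frac1{12}\Bigr)a^2
+\Bigl(\frac{13}{24}-\frac{187}{72}\Bigr)b_0a^3+\ldots\,,
\end{equation}
which agrees with (\ref{direct}) through NNLO. The combination used in
\cite{BCST1} would give $\frac1{24}$ instead of $\frac16$.

\subsection{Two Heavy Loops}\label{two}

Consider a three-loop singlet graph with two closed quark loops. Colour
conservation requires at least two gluon vertices on each loop and on the open
line. That exhausts the six vertices, so the graph is a triangle with a bubble
on one gluon. By Eq.~(\ref{kernel}), a second heavy quark $j$ adds
$a^3K(m_i^2/m_j^2)\,S$ to $A_i-A_\ell$, where
\begin{equation}
K(y)=\int_0^\infty\frac{dz}{z}\,W(z)\,\Pi(yz)\,.
\end{equation}
The anomaly cancels in $A_i-A_\ell$, and the integral converges at both ends.

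Multiplying (\ref{MW}) by (\ref{MP}) and using the reflection formula, we find
\begin{gather}
K(y)=\int\!\frac{du}{2\pi i}\,\frac{\pi^3\cos\pi u}{\sin^3\pi u}\,y^uR(u)\,,
\qquad 0<\mathrm{Re}\,u<1\,,\nonumber\\
R(u)=\frac{1+u}{2(3+2u)(1-4u^2)}
=\frac1{32}\Bigl\{\frac3{1-2u}+\frac2{1+2u}+\frac1{3+2u}\Bigr\}.
\end{gather}
The cosine removes the poles of $R$. Near an integer $k$ the trigonometric
factor is $(u-k)^{-3}$ plus regular terms, so the residue is
$\frac12\partial_k^2[y^kR(k)]$. For $x\leqslant1$ and $\lambda=\ln(1/x^2)$,
closing the contour to the right or to the left gives
\begin{gather}
K(x^2)=K_<(x)\,,\qquad
K(x^{-2})=\frac{\lambda^2}{12}+\frac{\lambda}{18}+\frac{17}{27}+K_>(x)\,,
\label{split}\\
K_<=-\frac12\sum_{k\geqslant1}\partial_k^2\bigl[x^{2k}R(k)\bigr]\,,\qquad
K_>=\frac12\sum_{k\geqslant1}\partial_k^2\bigl[x^{2k}R(-k)\bigr]\,.\nonumber
\end{gather}
The polynomial in $\lambda$ is the residue at $u=0$. After a shift of $k$, each
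partial fraction leads to the same sum
\begin{equation}
\mathcal L=\xi^2\chi_1(x)-2\xi\chi_2(x)+2\chi_3(x)\,,\qquad
\xi=\ln x\,,\quad \chi_s(x)=\sum_{k=1,3,\ldots}\frac{x^k}{k^s}\,.
\end{equation}
The results are
\begin{align}
16K_<&=\frac{\xi^2-2\xi+2}{x^2}+\frac73\xi^2-\frac{38}9\xi+\frac{110}{27}
-\frac{(1-x^2)(1+3x^2)}{x^3}\mathcal L\,,\nonumber\\
16K_>&=\frac{(1-x^2)(3+x^2)}{x}\mathcal L-3(\xi^2-2\xi+2)+x^2(\xi^2+2\xi+2)\,.
\end{align}
Both functions are bounded. At $x=1$ they equal $\frac{41}{108}$ and
$-\frac14$ respectively, while for small $x$
\begin{equation}
K_<\simeq x^2\Bigl(\frac{\lambda^2}{30}+\frac{77\lambda}{450}
+\frac{1231}{3375}\Bigr),\qquad
K_>\simeq-x^2\Bigl(\frac\lambda6+\frac19\Bigr).
\label{small}
\end{equation}
The value $K(1)=\frac{41}{108}$ reproduces the last term of (\ref{pole}), which
is the graph with a bubble of $h$ itself.

For $m_i\gg m_j$, decoupling $A_i-A_\ell$ in one step or in two must give the
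same polynomial in the logarithms. Comparison of the constant terms yields
\begin{equation}
d_f+\frac{17}{27}=d_{f+1}-\kappa\,,\qquad\mbox{so}\quad\kappa=-\frac{85}{432}\,.
\end{equation}
As a check, convert $D+E$ for $f=5$ to the pole mass and to the current of
\cite{BCKR}, using the finite factors (4.2) and (4.5) of \cite{CC}. One obtains
$\frac18a^2+(\frac{55}{24}\zeta_3-\frac{3977}{864})a^3$. Multiplied by the
massless rate $3(1+a)$, this gives the $a^2$ and $a^3$ constants in Eq.~(5.3)
of \cite{BCKR}.

The matching of the coupling first contains powers of mass ratios at relative
order $a^3$ \cite{GHHS}, which affects $\mathcal P$ at fourth order. So through
third order, $K_>$ and $K_<$ are the only terms in $\mathcal P$ that are not
polynomials in logarithms. They vanish for widely separated masses, where
$\mathcal P$ reduces to $\mathcal P^{\rm seq}$. This establishes
Eq.~(\ref{main}) through third order at \emph{fixed} mass ratios.

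\section{UNIFORM RG EXPANSION}

We use the running couplings of \cite{CBST,BCST3}, which extend Witten's
\cite{Wit}. Define
\begin{equation}
\Phi_f(a)=-\int^a\!dx\,\frac{1+2\delta(x)}{x^2b(x)}
=\frac1{b_0a}+\mbox{const}\cdot\ln a+\mbox{power series}.
\label{Phi}
\end{equation}
In terms of the coupling $a$ and the masses of the original $F$-flavour theory,
\begin{equation}
\Phi_F(a_1)=\Phi_F(a)+\ln\frac{m_1^2}{\mu^2}\,,\qquad
\Phi_{F-i}(a_{i+1})=\Phi_{F-i}(a_i)+\ln\frac{m_{i+1}^2}{m_i^2}\,.
\label{def}
\end{equation}
Equal masses have equal couplings.

\subsection{The Remainder}

It remains to show that the higher orders in (\ref{main}) are not enhanced when
some mass ratios are small and others are not. The general input is the
decoupling theorem in its usual form \cite{AC,Smi}. If the heavy quarks are
divided into two groups whose nearest masses have ratio $x$, decoupling the
groups in succession differs from decoupling them together, at each order, by
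at most a positive power of $x$ times a polynomial in the logarithms of the
mass ratios.

We argue by induction on $n$, for arbitrary charges $g_q$, and carry one
further statement along. For a light quark of the residual $f$-flavour theory,
define $a_{n+1}$ by continuing (\ref{def}). Define $a^*_{n+1}$ by applying the
first equation of (\ref{def}) within the residual theory. The further statement
is
\begin{equation}
\mathcal M\equiv\Phi_f(a^*_{n+1})-\Phi_f(a_{n+1})
=-\frac{11}{72b_0}(a_1+\ldots+a_n)+O(a^2)\,.
\label{M}
\end{equation}
The light mass cancels from $\mathcal M$, which is a combination of the
matching functions of \cite{BCST3}. For $n=1$, Eqs.~(\ref{main}) and (\ref{M})
follow from single-quark matching.

For $n>1$, divide the quarks at the \emph{widest} gap, so that $x=m_{k+1}/m_k$
is the smallest ratio of neighbouring masses. Then
\begin{equation}
\ln(m_i/m_j)\leqslant(n-1)\ln(1/x)\qquad\mbox{for all } i<j\,,
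\label{gap}
\end{equation}
and a power of $x$ dominates every logarithm in the problem. The error made in
$\mathcal P$ or $\mathcal M$ by decoupling the two groups in succession is thus
a series in $a_n$ with bounded coefficients.

Removing the upper group changes every remaining charge to
$g_q+\mathcal P_{\rm up}$. It leaves the remaining mass ratios unchanged. The
intermediate theory assigns its own couplings $a_j^*$ to the lower group. By
(\ref{Phi}), an equation $\Phi(a^*)-\Phi(a)=\mathcal M$ has a solution
$a^*=a-b_0a^2\mathcal M(1+\ldots)$ which is a power series in $a$ and
$\mathcal M$. Apply this to (\ref{M}) for the upper group, and then to each
step of (\ref{def}):
\begin{equation}
a_j^*=a_j+a_j^2\bigl\{\tfrac{11}{72}(a_1+\ldots+a_k)+O(a^2)\bigr\}\,,\qquad j>k\,.
\label{star}
\end{equation}
The sequential version of this relation is in \cite{BCST3}. The two-step
results for $\mathcal P$ and $\mathcal M$ are
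\begin{equation}
\mathcal P_{\rm up}+\mathcal P_{\rm low}(a^*;\,g+\mathcal P_{\rm up})\,,\qquad
\mathcal M_{\rm low}(a^*)+\Phi_f(a_n^*)-\Phi_f(a_n)\,.
\label{comp}
\end{equation}
By the induction hypothesis, both are series in $a_1,\ldots,a_n$ with bounded
coefficients. Adding the error series shows that $\mathcal P$ and $\mathcal M$
have this property to all orders.

Now we identify the first terms. The second expression in (\ref{comp}) has the
form (\ref{M}). Its error series starts at $a_n^2$, since two-loop matching of
the coupling involves only one heavy loop. In the first expression, the terms
without $K_>$ or $K_<$ combine into $\mathcal P^{\rm seq}$, which is built by
the same composition rule. Pairs within either group appear as in (\ref{main}),
because the shifts in $g$ and $a$ affect them only at higher order.

By the fixed-order result of Sec.~\ref{two}, the error series for $\mathcal P$
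must then start with the missing pairs $i\leqslant k<j$, multiplied by $a_n^3$.
Replacing $a_n^3$ by $a_j^3$ adds higher orders in which logarithms multiply
$K_>(x_{ij})$ or $K_<(x_{ij})$, with $x_{ij}\leqslant x$. These are bounded, by
(\ref{small}) and (\ref{gap}). The induction is complete.

\subsection{The Neutral Current}

To evaluate $\mathcal P^{\rm seq}$, sum (\ref{DE}) over flavours. This gives
$\hat S\to Z_f\hat S$ with
\begin{equation}
Z_f=\{1+D+(f+1)E\}\,U_f/U_{f+1}\,,
\end{equation}
where each $U$ is evaluated at the coupling of its own theory. Together with
(\ref{H}), it implies that each threshold acts as
\begin{equation}
\mathcal P\ \to\ Z_f\mathcal P+g_hH_f+\frac{G}{f+1}(Z_f-1-H_f)\,.
\label{rec}
\end{equation}
Here $G$ is the sum of the charges $g_q$ of the $f+1$ flavours. The argument of
$H_f$ and $Z_f$ at the $j$th threshold is $a_j^*$ of Eq.~(\ref{star}), with
$k=j-1$.

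Write $\gamma/b=\sum r_ka^k$, and let a prime denote $f+1$ flavours. Through
third order,
\begin{align}
H_f={}&-r_0a+\Bigl(\frac14-\frac{r_1+fr_0^2}2\Bigr)a^2\nonumber\\
&+\Bigl(d_f+\frac{fr_0}4-\frac{11r_0}{72}-\frac{r_2}3-\frac{fr_0r_1}2
-\frac{f^2r_0^3}6\Bigr)a^3,\\
\ln Z_f={}&\sum_{k=0}^2\frac{fr_k-(f+1)r_k'}{k+1}a^{k+1}+\frac{a^2}4
+\Bigl(d_f+(f+1)\kappa+\frac{11fr_0}{72}\Bigr)a^3 .
\end{align}
The values which follow from (\ref{rg}) are
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc}
f&r_0&r_1&r_2\\ \hline
3&\frac29&\frac{107}{162}&\frac{21817}{23328}-\frac53\zeta_3\\
4&\frac6{25}&\frac{2839}{3750}&\frac{1725901}{1500000}-\frac{12}5\zeta_3\\
5&\frac6{23}&\frac{2797}{3174}&\frac{560775}{389344}-\frac{75}{23}\zeta_3
\end{array}
\]
The neutral current has $G=0,-1,0$ at the $t,b,c$ thresholds. For $t,b$
decoupling, Eq.~(\ref{rec}) gives
\begin{equation}
\mathcal P^{\rm seq}_{tb}=Z_4(a_b^*)H_5(a_t)
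-\tfrac15\bigl\{4H_4(a_b^*)+Z_4(a_b^*)-1\bigr\}\,.
\end{equation}
Inserting this in (\ref{main}), we obtain
$\bar t\gamma_\mu\gamma_5t-\bar b\gamma_\mu\gamma_5b\to\mathcal P_{tb}\hat S$
with the NNLO coefficient
\begin{align}
\mathcal P_{tb}={}&\frac6{23}(a_b-a_t)
\Bigl\{1+\frac{21497}{20700}a_b+\frac{1145}{828}a_t\Bigr\}\nonumber\\
&+\Bigl(\frac{399}{92}\zeta_3-\frac{17867023}{5256144}\Bigr)a_t^3
+\frac{7557}{60835}a_t^2a_b+\frac{12674087}{91252500}a_ta_b^2\nonumber\\
&+\Bigl\{\frac{12370934243}{3285090000}-\frac{399}{92}\zeta_3
+K_>\Bigl(\frac{m_b}{m_t}\Bigr)-K_<\Bigl(\frac{m_b}{m_t}\Bigr)\Bigr\}a_b^3
+O(a^4)\,.
\label{tb}
\end{align}
Three features should be noted:
\begin{enumerate}
\item Adding $\frac{23}{48}$ to both NLO coefficients gives the published
values $\frac{125663}{82800}$ and $\frac{6167}{3312}$. This is exactly the
effect of using $\frac18$ for $\frac14$.
\item The four cubic constants are $1.81400$, $0.12422$, $0.13889$ and
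$-1.44749$. Their sum is $\frac{17}{27}$, so the series with constant
coefficients does \emph{not} vanish at $m_t=m_b$. The cancellation is restored
by $K_>(1)-K_<(1)=-\frac{17}{27}$.
\item At a fixed mass ratio, $a_b-a_t$ is of second order, so the cubic terms
are needed for the \emph{first} correction to the two-loop result of
\cite{CWZ}. To first order in $\ln(m_t/m_b)$, Eqs.~(\ref{def}) and (\ref{tb})
give
\[
\mathcal P_{tb}=a_b^2\ln\frac{m_t}{m_b}\,
\Bigl\{1+\Bigl(\frac{22}{75}+\frac74\zeta_3\Bigr)a_b+\ldots\Bigr\}.
\]
The five-flavour denominator 23 has disappeared, as it must when there is no
five-flavour interval.
\end{enumerate}

One more application of (\ref{rec}), with the two additional pairs in
(\ref{main}), gives the complete $t,b,c$ correction:
\begin{align}
\mathcal P={}&\mathcal P_{tb}\Bigl\{1-\frac{22}{75}a_c-\frac{311}{1350}a_c^2\Bigr\}
-\frac29a_c-\frac{25}{162}a_c^2\nonumber\\
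&-\frac{11}{324}(a_t+a_b)a_c^2
+\Bigl(\frac{137}{36}\zeta_3-\frac{134303}{34992}\Bigr)a_c^3\nonumber\\
&+\Bigl\{K_<\Bigl(\frac{m_c}{m_b}\Bigr)-K_>\Bigl(\frac{m_c}{m_b}\Bigr)
+K_<\Bigl(\frac{m_c}{m_t}\Bigr)+K_>\Bigl(\frac{m_c}{m_t}\Bigr)\Bigr\}a_c^3
+O(a^4)\,.
\label{tbc}
\end{align}
The coefficient $\frac{25}{162}$ replaces $\frac{181}{648}$ of \cite{BCST1}.
The axial charge of the proton is then
\begin{equation}
2g_A^{(Z)}=(\Delta u-\Delta d-\Delta s)_{\rm inv}
+\mathcal P\,(\Delta u+\Delta d+\Delta s)_{\rm inv}\,.
\end{equation}
For the illustrative couplings $\alpha_{t,b,c}=0.1,\,0.2,\,0.35$ of
\cite{BCST1}, with $m_c/m_b=0.22$ and $m_b/m_t=0.017$, the three orders are
\begin{equation}
\mathcal P\approx-0.01645-0.00127+0.00076\approx-0.0170\,.
\end{equation}
The mass-ratio functions contribute $0.00012$ to the last term. The published
NLO term is $-0.00244$, almost twice the corrected one.

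\section{LOGARITHMS IN THE POWER CORRECTIONS}\label{power}

The term $a^3x^2\lambda^2/30$ from (\ref{small}) is the first of a series
$x^2a^{l}\lambda^{l-1}$, which can be summed. Consider neighbouring heavy quarks
$i$ and $j$, with $x=m_j/m_i$ and $f$ active flavours between their masses.
Couple a source $B^\mu$ to the current, remove quark $i$, and keep the terms of
order $m_i^{-2}$ in the Lagrangian. We want the coefficient of
$m_j^2B\cdot A_\ell$ at $\mu\sim m_j$.

At least one loop of an $l$-loop graph is used in the matching at $m_i$. The
highest logarithm is therefore $\lambda^{l-1}$, and it is fixed by one-loop
matching and repeated one-loop mixing. Shifts of $a$, $m_j$ or $g_j$ reach
$\mathcal P$ only with a further power of $a$ and no further logarithm, so they
are subleading.

The last step of the mixing must contain both a closed $j$ loop and a
light-quark line. At one loop this requires a four-quark vertex. Operators
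containing $B$ cannot mix into such a vertex, and the three-gluon operator does
not do so at one loop \cite{AJMT}. This leaves
\begin{align}
O_1&=\bigl(\textstyle\sum\bar q\gamma_\mu T^Aq\bigr)^2,&
O_2&=\bigl(\textstyle\sum\bar q\gamma_\mu\gamma_5T^Aq\bigr)^2,\nonumber\\
O_3&=\bigl(\textstyle\sum\bar q\gamma_\mu q\bigr)^2,&
O_4&=\bigl(\textstyle\sum\bar q\gamma_\mu\gamma_5q\bigr)^2,
\end{align}
with Lagrangian $\sum c_kO_k$. Inserting $\Pi(z)\simeq z/30$ in single-gluon
exchange gives the initial row vector
\begin{equation}
c(m_i)=-\frac{\pi^2a_i^2}{15m_i^2}\,(1,0,0,0)\,.
\label{init}
\end{equation}
The standard one-loop counterterms \cite{BBL,BHJ} read, in this basis,
\begin{equation}
\frac{dc}{d\ln\mu^2}=\frac a8\,c\,\Gamma\,,\qquad
\renewcommand{\arraystretch}{1.2}
\Gamma=\begin{pmatrix}
\frac83f-\frac{85}9&5&0&\frac83\\
\frac{41}9&-9&\frac83&0\\
\frac83&12&0&0\\
\frac{44}3&0&0&0
\end{pmatrix}.
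\end{equation}
Penguin graphs contribute $(\frac83f-\frac49,-\frac49,\frac83,\frac83)$ to the
first column, and gluon exchange accounts for the rest.

Colour and parity allow only $O_4$ to join the axial $j$ loop to a light-quark
line. It acts on that loop as an axial field $2c_4S$. The response of $A_j$ to
a constant axial field is $3m_j^2/2\pi^2$ per unit of $\ln\mu^2$. Hence
\begin{equation}
\Delta\mathcal P=\frac{3g_j}{\pi^2}\int_{m_j^2}^{m_i^2}\frac{d\mu^2}{\mu^2}\,
m_j^2(\mu)\,c_4(\mu)\,.
\label{mix}
\end{equation}
This formula also holds for quarks which are not neighbours. One then evolves
$c$ continuously through the intervening thresholds, changing $f$ at each.

For neighbours, put $\sigma=b_0^{-1}\ln\{a(\mu)/a_i\}$. Then
$c=c(m_i)e^{-\Gamma\sigma/8}$, $m_j^2(\mu)=x^2m_i^2e^{2\sigma}$ and
$d\ln\mu^2=-e^{-b_0\sigma}d\sigma/a_i$. The sum of all leading logarithms is
\begin{equation}
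\Delta\mathcal P=-\frac{g_j}5\,a_ix^2\int_0^\tau\!d\sigma\,
\bigl[e^{N\sigma}\bigr]_{14}\,,\qquad
N=2-b_0-\frac\Gamma8\,,\quad \tau=\frac1{b_0}\ln\frac{a_j}{a_i}\,.
\label{LL}
\end{equation}
Since $N_{14}=-\frac13$, $(N^2)_{14}=\frac{23}{216}$ and
$\tau=a_i\lambda+\frac12b_0a_i^2\lambda^2+\ldots$, its expansion begins
\begin{equation}
\Delta\mathcal P=g_jx^2\Bigl\{\frac1{30}a_i^3\lambda^2
+\frac{571-36f}{6480}\,a_i^4\lambda^3+\ldots\Bigr\}.
\end{equation}
The first term agrees in sign and size with the diagrammatic result
(\ref{small}), which was not used in this derivation. The second is the leading
logarithm of order $x^2$ at four loops.

Eq.~(\ref{LL}) may be added to (\ref{tb}) or (\ref{tbc}) after subtracting
$g_ja_j^3x^2\lambda^2/30$, which they already contain. It supplies only part of
their fourth-order remainder. A complete uniform result at that order would
require four-loop graphs with two and three different masses, which we have not
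calculated.

\end{document}
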